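# The Hopf point of the electronic repressilator is its global threshold of oscillation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rim, Cremades and Kaluza built a ring of three transistors and located a Hopf bifurcation in its model by evaluating eigenvalues numerically. We prove that this bifurcation decides the behavior of the model for all initial voltages. For a range of parameters that includes their device, a strict Lyapunov function shows that the fixed point is globally asymptotically stable whenever the base resistance is at least the critical one, equality included. Below that resistance, every solution whose initial voltages are not all equal approaches a periodic orbit. We also find the critical resistance, the frequency and the first Lyapunov coefficient in closed form. The bifurcation is supercritical for every odd number of nodes and all values of the components.

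## I. Introduction

The eigenvalues of a fixed point describe only its neighborhood. They locate a Hopf bifurcation, but they do not say whether the oscillations start gradually or with a jump. Even a supercritical bifurcation can coexist with a large limit cycle that survives on the stable side. In an experiment these possibilities appear as hysteresis and as dependence on the initial state.

Rim, Cremades and Kaluza [1] proposed an inexpensive circuit for studying this bifurcation, based on the genetic repressilator [2]. They found its critical resistance numerically and illustrated both regimes with measurements and sample trajectories. Deo and Khare [3] later described the same circuit by a different model, based on the Ebers–Moll equations. They expressed its threshold through the Lambert function and inferred supercriticality from the reversibility of their measurements. Neither work proves anything about trajectories far from the fixed point.

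More is known when the decay rates are constant. Buşe, Kuznetsov and Pérez [4] proved that the repressilator with Hill functions has a supercritical bifurcation. Belgacem [5] gave the threshold of logistic rings whose fixed point lies at the inflection point of the switch. Poincaré–Bendixson theorems for cyclic and competitive systems [6,7] give periodic orbits when the fixed point is unstable.

On the stable side, the closest result is the global secant criterion of Arcak and Sontag [8]; see also the study of ring oscillators in Ref. [9]. This criterion bounds the gain over the whole range of the variables. It reaches the Hopf point only when that gain is largest at the fixed point, which in general is false for the circuit of Ref. [1]. Moreover, the time constant of each node of this circuit depends on its input.

In this work we close the gap between local and global stability for that circuit. A change of variables turns it into a repressilator with nonlinear capacitors, and for such rings we construct a Lyapunov function that remains valid at the bifurcation itself.

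The second section introduces the model and solves its linear stability problem. The third states and proves the results. The last one discusses their scope.

## II. Model

### A. Circuit equations

The capacitor voltages of Ref. [1] satisfy

$$
\frac{dV_i}{dt}=\frac{Vu(V_{i-1})-V_i}{(R_1u(V_{i-1})+R_2)C},\qquad
u(x)=\frac12\Big[1+\tanh\big(\beta(h-x/R_3)\big)\Big].\tag{1}
$$

All constants are positive, and $R_3$ is the bifurcation parameter. We allow any odd number $n\ge3$ of nodes, with indices modulo $n$. The device has $n=3$. Put

$$
v_i=V_i/V,\qquad k=2\beta V/R_3,\qquad b=2\beta h,\qquad r=R_1/R_2 .
$$

Then $u(V_i)=U(v_i)$, where $U(v)=1/(1+e^{kv-b})$. Since $0<U<1$, the cube $[0,1]^n$ is forward invariant, and every solution eventually stays in a compact subset of its interior.

### B. Stability analysis

#### 1. Fixed point

The $n$-th iterate of $U$ is decreasing, so the only fixed point is $v_i=p$, with $p=U(p)$. Let $q=1-p$. The gain of a node at this point is

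$$
g=-U'(p)=kpq=q\,[\,b+\ln(q/p)\,].\tag{2}
$$

Differentiating $\ln(q/p)=kp-b$ gives

$$
\frac{d\ln g}{d\ln k}=\frac{1+gp/q}{1+g}>0.\tag{3}
$$

Thus $g$ increases from $0$ to $\infty$ as $R_3$ decreases, and so does $q/p$ from its initial value $e^{-b}$.

#### 2. Linear stability analysis

We measure time in units of $(R_2+R_1p)C$ and set

$$
\eta_i=k(v_i-p),\quad s=\frac{q}{1+rp},\quad \delta=q-s,\quad a=\frac12-s,\quad \sigma=s(1-s).
$$

Substituting $U=p/(p+qe^\eta)$ in (1) gives exactly

$$
\dot\eta_i=-\eta_i-(g+\delta\eta_i)\,\phi(\eta_{i-1}),\qquad
\phi(\eta)=\frac{e^\eta-1}{1+s(e^\eta-1)}.\tag{4}
$$

Here $\phi'=1+2a\phi-\sigma\phi^2$, and $\phi=\eta+a\eta^2+(a^2-\frac1{12})\eta^3+\cdots$.

The eigenvalues at the origin are $-1+g\,e^{\mathrm i\pi(2j+1)/n}$. A single complex pair is the first to cross the imaginary axis, at $g=g_n=\sec(\pi/n)$. By (3) the crossing is transversal.

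At this point, $W=g_np/q$ satisfies $W+\ln W=b-g_n+\ln g_n$ by (2). Therefore $W=W_0(g_ne^{2\beta h-g_n})$, where $W_0$ is the Lambert function. The critical resistance, fixed point and angular frequency are

$$
R_c=\frac{2\beta V\,W}{(g_n+W)^2},\qquad p_c=\frac{W}{g_n+W},\qquad
\omega_c=\frac{\tan(\pi/n)}{(R_2+R_1p_c)C}.\tag{5}
$$

For three nodes, $R_3\ge R_c$ is equivalent to $g\le2$.

### C. An equivalent ring with nonlinear capacitors

Define

$$
\varepsilon=\frac\delta g,\qquad x=\frac{\eta}{1+\varepsilon\eta},\qquad
\nu(x)=1-\varepsilon x=\frac{1+rp}{1+rv},\qquad f(x)=\phi(\eta).
$$

The interval $0\le v\le1$ becomes $I=[-g/s,\;g/(1-s)]$, and (4) becomes

$$
\dot x_i=\nu(x_i)\,[-gf(x_{i-1})-x_i].\tag{6}
$$

The time constant of each node now depends only on its own state. The function $-gf$ maps $I$ into its interior.

From $1/\phi=\frac12\coth(\eta/2)-a$ we obtain

$$
\frac1{f(x)}=\frac1x-(a+\varepsilon)+L(\eta),\qquad L(\eta)=\frac12\coth\frac\eta2-\frac1\eta.\tag{7}
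$$

The function $L$ is odd, and $0<L(\eta)<\min(\eta/12,\,1/2)$ for $\eta>0$.

The criterion of Ref. [8], applied to (6) in the variable $\int dx/\nu$ with $n=3$, requires $g\sup(f/x)<2$. By (7) this supremum exceeds $1$ unless $a+\varepsilon=0$. So that criterion stops short of the bifurcation.

## III. Results

**Theorem 1.** *For every odd $n\ge3$ and all values of the components, the Hopf bifurcation at $R_c$ is supercritical. The real part $l$ of the cubic coefficient of its normal form is given by (9), and $l<-1/30$. For small $\Delta=1-R_3/R_c>0$, each voltage oscillates with amplitude*

$$
\frac{R_c}{\beta}\sqrt{\frac{(1+W)\,\Delta}{(1+g_n)\,|l|}}+O(\Delta).\tag{8}
$$

**Theorem 2.** *Let $n=3$.*

*(a) If $R_3<R_c$, every solution whose initial voltages are not all equal approaches a nonconstant periodic orbit.*

*Assume in addition that $R_1\le R_2$ and $\beta h\ge3/2$.*

*(b) The fixed point is globally asymptotically stable if and only if $R_3\ge R_c$.*

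*(c) For $R_3$ in some interval $(R_*,R_c)$, the Hopf cycle is the only periodic orbit, and it attracts every solution considered in (a).*

Part (b) is the main result. The condition on $\beta h$ expresses that the transistor is cut off at zero input, since it gives $u(0)>0.95$. The device of Ref. [1] has $R_1=R_2$ and $\beta h=1.53$.

### A. Type of the bifurcation

We prove Theorem 1 by the standard normal form calculation [10]. Let $\xi=e^{\mathrm i\pi/n}$, $c=\cos(\pi/n)$, $g=1/c$ and $\omega=\tan(\pi/n)$. In (4) we substitute

$$
\eta_j=\big[(-\xi)^{-j}z+w_2(-\xi)^{-2j}z^2+\text{c.c.}\big]+w_0|z|^2+\cdots .
$$

The quadratic terms give

$$
(1+g)w_0=2\delta c-2ga,\qquad (1+2\mathrm i\omega+g\xi^2)w_2=\delta\xi-ga\xi^2 .
$$

Since $1+2\mathrm i\omega+g\xi^2=(1+c)(2\xi-1)/c$, we have

$$
w_0=\frac{2(\delta c^2-a)}{1+c},\qquad w_2=\frac{\xi(\delta c-a\xi)}{(1+c)(2\xi-1)}.
$$

The coefficient of $z|z|^2$ in $\dot z$ is

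$$
w_0[2ga\xi-\delta(1-\xi)]+w_2[2ga\xi-\delta(\xi^2-\bar\xi)]-\delta a(2+\xi^2)+3g\big(a^2-\tfrac1{12}\big)\xi .
$$

Using $|2\xi-1|^2=5-4c$, its real part is

$$
l=-\frac14+\frac{1-c}{(1+c)(5-4c)}\Big[\frac{4c^2-7c+4}{c}\,a^2+(10c^2-16c+4)\,a\delta-c(10c-4c^2-1)\,\delta^2\Big].\tag{9}
$$

For $n=3$ this is $l=-\frac14+\frac16(2a+\delta)(a-\delta)$.

For $\frac12\le c<1$ we have $4c^2-10c+4\le0$. Hence the factor before the bracket is at most $1/9$, and the coefficient of $a^2$ inside it is at most $3$. The coefficient of $a\delta$ has modulus at most $12/5$, and that of $\delta^2$ is negative. Since $|a|<1/2$ and $0<\delta<1$,

$$
l<-\frac14+\frac19\Big(\frac34+\frac65\Big)=-\frac1{30}.
$$

By (3), the real part of the critical eigenvalues is $\mu=(1+W)\Delta/(1+g_n)+O(\Delta^2)$. To leading order the cycle has $|z|^2=\mu/|l|$, and the amplitude of $V_i$ is $2V|z|/k$. This gives (8). ∎

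### B. A Lyapunov function

From now on $n=3$. The following criterion holds for any ring with nonlinear capacitors.

**Lemma 1.** *Let $I$ be a compact interval. Let $\nu>0$ and $F:I\to\operatorname{int}I$ be $C^1$, with $F(0)=0$ and $F'<0$. Choose $\gamma$ such that $\ell(x)=1-\gamma x>0$ on $I$, and put $\Pi=1-\gamma F$. Suppose that*

$$
\rho(x,y)=-\nu(x)\Big[F'(x)\ell(x)^3+\Pi(x)\ell(x)^2+\frac{\Pi(y)}{\ell(y)}\Big]-\nu(y)\Big[\frac{F'(y)}2+\Pi(x)\ell(x)^2\Big]\tag{10}
$$

*is negative on $I^2\setminus\{(0,0)\}$. Then the origin is globally asymptotically stable in $I^3$ for the system $\dot x_i=\nu(x_i)[F(x_{i-1})-x_i]$.*

*Proof.* Write $Q(y,x)=F(y)-x$ and $Q_i=Q(x_{i-1},x_i)$. Define

$$
M(y,x)=y\,\Pi(x)+\frac{Q(y,x)}{2\ell(x)^2},\qquad
N(y,x)=F(y)-F(x)-x\,\Pi(x)+\frac{Q(y,x)}{\ell(x)\ell(y)} .
$$

We claim that

$$
\sum_i\big[M(x_{i-1},x_i)Q_i+N(x_{i-1},x_i)Q_{i-1}\big]=\frac12\Big(\sum_i\frac{Q_i}{\ell(x_i)}\Big)^2.\tag{11}
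$$

The terms containing $\ell$ give the right side. For the others, write $F_i=F(x_i)$ and $\Pi_i=\Pi(x_i)$, and note that

$$
F_{i-1}-F_i-x_i\Pi_i=\Pi_iQ_i-\Pi_{i-1}F_i .
$$

After a shift of index, these terms add up to $\sum_i\Pi_iQ_i(x_{i-1}+Q_{i-1}-F_{i+1})$. This vanishes because $x_{i+1}=x_{i-2}$, which proves (11).

Let $y_0(x)$ be the point of $I$ that minimizes $|F(y)-x|$. It depends continuously on $x$. Set

$$
G(y,x)=\int_0^y\frac{N(t,x)}{\nu(t)}\,dt+\chi(x),\qquad Z=\nu(x)\,\partial_xG-M,
$$

where the $C^1$ function $\chi$ is determined, up to a constant, by $Z(y_0(x),x)=0$. We have

$$
\partial_xN=-F'(x)\ell(x)-\Pi(x)-\frac{\Pi(y)}{\ell(x)^2\ell(y)},\qquad
\partial_yM=\Pi(x)+\frac{F'(y)}{2\ell(x)^2}.
$$

It follows that $\partial_yZ=\rho(x,y)/[\nu(y)\ell(x)^2]$. Both $Z$ and $Q$ therefore decrease strictly in $y$, and $ZQ>0$ whenever $y\ne y_0(x)$. If $y$ is interior to $I$, then $y=y_0(x)$ means $Q=0$.

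By (11), the function $H=-\sum_iG(x_{i-1},x_i)$ satisfies

$$
\dot H=-\frac12\Big(\sum_i\frac{Q_i}{\ell(x_i)}\Big)^2-\sum_iZ(x_{i-1},x_i)\,Q_i\le0 .
$$

In the interior of the cube, equality requires all $Q_i=0$, which happens only at the origin. Every limit set lies in $F(I)^3$, so every solution tends to the origin by LaSalle's principle. Consequently $H(x)>H(0)$ at all other interior points, which proves stability. ∎

The weight $\ell$ is modeled on the case $\nu=1$, $\Pi=\ell^{-2}$, where $\rho$ vanishes identically. In the variables $\Pi(x_{i-1})/\ell(x_i)$, that case is a May–Leonard system with a family of neutral cycles [11].

### C. Verification for the circuit

**Lemma 2.** *If $r\le1$, $b\ge3$ and $1\le g\le2$, then Lemma 1 applies to (6) with $F=-gf$ and $\gamma=\frac23(a+\varepsilon)$.*

In the proof, subscripts denote evaluation: $f_x=f(x)$, and so on.

#### 1. Preliminary bounds

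The minimum of $\nu$ on $I$ is $\nu_-=(1+rp)/(1+r)=1/(1+rs)$. Also $\delta=r\sigma\nu_-=(1-s)(1-\nu_-)$. Hence

$$
\frac1{1+s}\le\nu_-\le\nu\le1+rp\le2,\qquad \delta\le\frac{\sigma}{1+s},\qquad \varepsilon\le\frac{\sigma\nu_-}{g}.\tag{12}
$$

Equation (7) and $|L|<1/2$ give

$$
\frac xf\le\nu+sx\quad(x>0),\qquad \frac xf\le\nu+(1-s)|x|\quad(x<0).\tag{13}
$$

For $x>0$ this yields $\varepsilon x/f\le\delta+s(1-\nu_-)=1-\nu_-$. For $x<0$ it yields

$$
\varepsilon x/f\le\delta(1+rp)+(1-s)rp=rp(1+\delta)\le1/\nu_- .
$$

The last step uses $(1+\delta)(1+rp)=1+r(p+pq)\le1+r$. Multiplying by $\varepsilon\le\sigma\nu_-$, we obtain

$$
\varepsilon^2x/f\le\sigma/4\quad(x>0),\qquad \varepsilon^2x/f\le\sigma\quad(x<0).\tag{14}
$$

We verify $\ell>0$ below, separately for each sign of $\gamma$. Put $m=f'$ and

$$
A=1+2\gamma f-m\ell,\qquad K=m\ell^3,\qquad \Gamma=\ell^2A,\qquad D=A/\ell,
$$

$$
E=K+\Gamma=(1+2\gamma f)\ell^2,\qquad T=m+D=(1+2\gamma f)/\ell .
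$$

We have $m'/m=(2a-2\sigma f)/\nu^2+2\varepsilon/\nu$. Together with $3\gamma=2(a+\varepsilon)$, this gives

$$
A'=\frac m{\nu^2}\Big[\ell\,(2\sigma f-\varepsilon^2x)+3(\varepsilon-\gamma)^2x\Big],\qquad K'=-\ell^2A',\qquad E'=-2\gamma\ell A.\tag{15}
$$

At $x=0$ we have $A=0$ and $K=E=T=1$. By (14), $A'$ has the sign of $x$. Thus $A$ is positive for $x\neq0$ and increases away from the origin on both sides. Integrating (15),

$$
K\le1,\qquad |E-1|\le|1-\ell^2|\,A=|\ell^{-2}-1|\,\Gamma.\tag{16}
$$

Let $\rho_t$ denote (10) with $F=-tf$, keeping $I,\nu,f,\gamma$ fixed. It is affine in $t$, and $\rho_0<0$. Since $0<g\le2$, it suffices to prove $\rho_2<0$ away from the origin. We use two forms of this function:

$$
\rho_2=-2\nu_x\Gamma_x-\nu_yD_y+(\nu_x-\nu_y)(E_x-T_y),\tag{17}
$$

$$
\rho_2=-2\nu_x\Gamma_x-\nu_xD_y+(\nu_y-\nu_x)(m_y-E_x).\tag{18}
$$

Recall that $\nu_x-\nu_y=\varepsilon(y-x)$.

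#### 2. The case $\gamma\ge0$

Here $3\gamma=1-2s+2\varepsilon\le1$. For $x>0$ put $\lambda=\gamma x=1-\ell$. Then $\lambda\le\frac23(ga+\delta)/(1-s)$, and (12) gives

$$
\lambda\le\frac23\,\frac{1-3s^2}{1-s^2}\quad(s\le\tfrac12),\qquad
\lambda\le\frac23\Big(\frac{1/2-s}{1-s}+\frac s{1+s}\Big)\le\frac29\quad(s\ge\tfrac12).\tag{19}
$$

In particular $\ell\ge1/3$ on $I$. By (15), $E$ is nonincreasing. Also $T'=\gamma(2m+T)/\ell\ge0$.

We need three estimates for $x>0$:

$$
D\ge\frac78\sigma f^2,\qquad \frac{\gamma x}{gf}\le\frac\ell3,\qquad s(\ell^{-2}-1)+\frac1{3\ell}<2.\tag{20}
$$

The first follows by integrating (15) and using (14), since $\nu\le1$ and $\ell$ is nonincreasing.

For the second, (7) gives $\gamma x/f=\gamma(1-\frac32\lambda)+\lambda L$, where $1-\frac32\lambda\ge0$. Moreover,

$$
\frac Lg\le\frac{x}{12g\nu}\le\frac{1+s}{12(1-s)} .
$$

- If $s\le1/3$, then $L/g\le1/6$. With $\gamma\le1/3$, the estimate follows.
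- If $s\ge1/3$, then $3\gamma\le1-2s+2\sigma/(1+s)\le2/3$, so it suffices to show $\lambda L/g\le1/9$. For $s\le1/2$, (19) gives $\lambda L/g\le(1-3s^2)/[18(1-s)^2]\le1/12$. For $s\ge1/2$, use $\lambda\le2/9$ and $L<1/2$.

The third estimate is immediate for $s\ge1/2$, where $\ell\ge7/9$. For $s\le1/2$, (19) gives $1/\ell\le\zeta=3(1-s^2)/(1+3s^2)$, and

$$
(1+3s^2)^2\Big[2-s(\zeta^2-1)-\frac\zeta3\Big]=(1-4s-3s^2)^2+12s^4>0 .
$$

We now divide the square $I^2$ into five regions.

**(i) $y\le x\le0$, or $0\le x\le y$.** In the first case $m_y\le1\le E_x$, and we use (18). In the second, $E_x\le1\le T_y$, and we use (17). The last term is nonpositive in both cases, so $\rho_2<0$ except at the origin.

**(ii) $y\le0<x$.** Put $e=1-E_x$. By (12), $\varepsilon x=1-\nu_x\le s\nu_x$. With (16), this gives

$$
\varepsilon xe\le s(\ell_x^{-2}-1)\,\nu_x\Gamma_x.\tag{21}
$$

We have $0\le e\le1-\ell_x^2\le2\gamma x$, and $m_y\le\ell_y^{-3}\le1/(1+2\gamma|y|)$. Therefore

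$$
|y|(m_y-E_x)\le|y|\,m_y\,e\le2\gamma|y|\,m_y\,x\le x(1-m_y).
$$

This is equivalent to $(x-y)(m_y-E_x)\le xe$. Now (18), (20) and (21) give $\rho_2<0$.

**(iii) $0<y<x$.** On the positive axis $K'\le0$, that is, $m'\le3\gamma m/\ell$. Hence $m_y-1\le3\gamma f_y/\ell_y$. Since $x-y\le x\ell_y$, the last term of (18) is at most $\varepsilon xe+3\varepsilon\gamma xf_y$.

Using (12) and (20), and maximizing a quadratic in $f_y$,

$$
3\varepsilon\gamma xf_y-\nu_xD_y\le\frac{18}7\,\frac{\varepsilon^2\gamma^2x^2}{\sigma\nu_x}
\le\frac27\,\sigma\nu_xf_x^2\ell_x^2\le\frac{16}{49}\,\frac{\nu_x\Gamma_x}{\ell_x}.
$$

With (21) and (20), we conclude that

$$
\rho_2\le\nu_x\Gamma_x\Big[-2+s(\ell_x^{-2}-1)+\frac1{3\ell_x}\Big]<0 .
$$

**(iv) $x<0\le y$.** For every $y>x$, the bound $E_x\le1+\Gamma_x$ and (17) give

$$
\rho_2\le-(\nu_x+\nu_y)\Gamma_x-\nu_yD_y+(\nu_x-\nu_y)(1-T_y).\tag{22}
$$

This is negative here because $T_y\ge1$.

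**(v) $x<y<0$.** On the negative axis, (7) gives $1\le x/f\le1+|x|$. Hence

$$
1-T=\frac{\gamma(|x|+2|f|)}\ell\le\min\Big(\frac{3\gamma|x|}\ell,\ |f|\Big).
$$

It follows that $\varepsilon(1-T)\le\sigma|f|$, and also that $\varepsilon(1-T)\le3\gamma(\nu-1)/\ell\le2\gamma\nu^2/\ell$. By (14) and (15),

$$
-\nu^2\Gamma'\ge\frac{2\gamma\nu^2}\ell\,\Gamma+\sigma|f|\,K\ge\varepsilon(1-T)E\ge\varepsilon(1-T).
$$

We divide by $\nu^2$ and integrate from $x$ to $y$. Since $T$ is nondecreasing,

$$
\Gamma_x\ge(1-T_y)\Big(\frac1{\nu_y}-\frac1{\nu_x}\Big).
$$

The last term of (22) is therefore at most $\nu_x\nu_y\Gamma_x$. This is at most $(\nu_x+\nu_y)\Gamma_x$, because $\nu\le2$. Thus $\rho_2\le-\nu_yD_y<0$.

#### 3. The case $\gamma<0$

This is the only place where we use $b\ge3$. If $q\ge3/5$, then (2) gives $g\ge\frac35(3+\ln\frac32)>2$. So $q<3/5$. Consequently

$$
\tfrac12<s<\tfrac35,\qquad \delta+\varepsilon+\tfrac32|\gamma|=q-\tfrac12<\tfrac1{10}.
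$$

Since $\delta/2\le\varepsilon\le\delta$, we get

$$
\varepsilon<\tfrac1{20},\qquad \delta<\tfrac1{15},\qquad |\gamma|<\tfrac1{15},\qquad \varepsilon|\gamma|<\tfrac1{1200}.
$$

The last bound is the arithmetic–geometric mean inequality applied to $2\varepsilon+\frac32|\gamma|<\frac1{10}$.

On $I\subset[-4,5]$ we then have, using (13),

$$
\tfrac56\le\nu\le\tfrac{17}{15},\qquad \tfrac23\le\ell\le\tfrac43,\qquad x/f\le4 .
$$

Since $2\sigma-4\varepsilon^2\ge0.47$, integration of (15) gives $A\ge0.12f^2$. Hence $\nu\Gamma\ge0.044f^2$ and $\nu D\ge0.075f^2$.

We split the last term of (17) into two parts. By (16),

$$
|\nu_x-\nu_y|\,|E_x-1|\le\tfrac3{10}\cdot\tfrac54\,\Gamma_x\le\nu_x\Gamma_x .
$$

Also $|1-T_y|=|\gamma|\,|y+2f_y|/\ell_y\le9|\gamma f_y|$, so

$$
|\nu_x-\nu_y|\,|1-T_y|\le0.03\,|f_y|\,(|f_x|+|f_y|).
$$

Altogether,

$$
\rho_2\le-0.044f_x^2-0.045f_y^2+0.03|f_xf_y|,
$$

which is negative away from the origin. This proves Lemma 2. ∎

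### D. Global dynamics

We can now prove Theorem 2.

**Part (a).** We use Theorem 4.2 in Chapter 3 of Ref. [7]. It concerns a competitive system on an open box in $\mathbb R^3$ with a unique fixed point. Suppose that this point is hyperbolic, and that its stable manifold is one-dimensional and tangent to a vector with positive components. Then every forward orbit that has compact closure in the box and lies off that manifold has a nonconstant periodic orbit as its limit set.

System (1) is competitive in $(0,V)^3$, because $\partial\dot v_i/\partial v_{i-1}$ is a positive multiple of $(1+rv_i)U'(v_{i-1})<0$. For $g>2$ there are two eigenvalues with positive real part and one negative eigenvalue. The diagonal is invariant in both directions of time and is attracted to the fixed point, so it is the stable manifold. This proves (a).

**Part (b).** The fixed point is unstable for $g>2$. Lemmas 1 and 2 prove global asymptotic stability for $1\le g\le2$.

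For $g<1$, local stability follows from the eigenvalues. Attraction follows from a form of the classical argument for maps with negative Schwarzian derivative [12]. Let

$$
X=\max_i\limsup_{t\to\infty}x_i,\qquad -Y=\min_i\liminf_{t\to\infty}x_i .
$$

Equation (6) gives $X\le-gf(-Y)$ and $Y\le gf(X)$. Hence either $X=Y=0$ or both are positive. In the second case (7) gives

$$
\frac1X\ge\frac1{|f(-Y)|}>\frac1Y+(a+\varepsilon),\qquad
\frac1Y\ge\frac1{f(X)}>\frac1X-(a+\varepsilon).
$$

Adding these inequalities gives a contradiction.

**Part (c).** By (b), at $R_3=R_c$ the fixed point is the only orbit that stays in the cube for all positive and negative times. Fix a neighborhood of it. For $R_3$ close to $R_c$, every periodic orbit lies in that neighborhood. Otherwise, a subsequence of such orbits, suitably shifted in time, would converge to a second complete orbit at $R_c$.

By Theorem 1 and the Hopf theorem [10], a small enough neighborhood contains no periodic orbit other than the bifurcating cycle. Part (a) completes the proof. ∎

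### E. Values for the device

Reference [1] uses $R_1=R_2=1\,\mathrm{k\Omega}$, $C=220\,\mathrm{nF}$ and $V=5.45\,\mathrm V$, with the fitted values $\beta=8.5\times10^4$ and $h=1.8\times10^{-5}$. Then $W=W_0(2e^{1.06})\approx1.410$, and (5) and (9) give

$$
R_c\approx112.3\,\mathrm{k\Omega},\qquad \omega_c/2\pi\approx887\,\mathrm{Hz},\qquad l\approx-0.255 .
$$

The first two values agree with the $112\,\mathrm{k\Omega}$ and $888\,\mathrm{Hz}$ obtained numerically there. Equation (8) predicts an amplitude of about $2.35\sqrt{1-R_3/R_c}$ volts near the onset.

## IV. Discussion and conclusions

We have shown that the resistance at which the fixed point of the model changes stability is also the exact threshold for sustained oscillations. Under the hypotheses of Theorem 2, no choice of initial voltages produces an oscillation at or above $R_c$. Below $R_c$, only three exactly equal voltages avoid one. Just below $R_c$ there is a single cycle, so the onset has no hysteresis.

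The proof uses the input-dependent time constants as they stand, without assuming $R_1\ll R_2$. It also does not require the fixed point to lie at the steepest part of the transistor response. Lemma 1 applies to other responses and other nonlinear capacitors, for which it reduces global stability to an inequality in two variables.

Some questions remain open. We have not proved global stability up to $R_c$ for $R_1>R_2$, for $\beta h<3/2$ in general, or for rings with five or more nodes, although Theorem 1 excludes a subcritical bifurcation in all these cases. We have not proved that the limit cycle stays unique far below $R_c$. Finally, all statements concern model (1) with identical nodes. Reference [1] reports that this model departs from the measurements at small $R_3$, far from the bifurcation.
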